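\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Distance to de Branges--Rovnyak spaces]
{Dirichlet spaces with superharmonic weights and their distance to de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate how far a Dirichlet space with superharmonic weight is from being a de Branges--Rovnyak space. If $K_n$ is the best constant of equivalence with a de Branges--Rovnyak space of rank at most $n$, then
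\[
\tfrac12\Lambda^{1/n}\le K_n\le C\Lambda^{1/n}\bigl(1+\tfrac1n\log\Lambda\bigr)^6\qquad(n\ge1),
\]
where $\Lambda$ is given explicitly by the weight and $C$ is absolute. We also determine $K_1$ up to an absolute factor. As an application, the least rank at which the norms can be made equivalent with an absolute constant is comparable to $1+\log\Lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the open unit disk and $\TT$ the unit circle, with normalized measures $dA$ and $dm$. A positive superharmonic function $\omega$ on $\DD$ is represented by a finite positive measure $\mu\ne0$ on $\overline\DD$ (see \S2). The \emph{weighted Dirichlet space} $\cD_\mu$ is the space of $f\in H^2$ for which
\[
\|f\|_{\cD_\mu}^2:=\|f\|_{H^2}^2+\cD_\mu(f)<\infty,
\qquad \cD_\mu(f):=\int_\DD|f'|^2\omega\,dA .
\]
These spaces are due to Richter \cite{Ri} for harmonic weights and to Aleman \cite{Al} in general. If $b=(b_1,\dots,b_n)$ is a holomorphic row on $\DD$ with $|b|\le1$, then $\cH(b)$ is the Hilbert space with reproducing kernel $(1-b(z)b(w)^*)/(1-z\overline w)$. We call it a \emph{de Branges--Rovnyak space of rank at most $n$}. The classical case is $n=1$.

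Sarason \cite{Sa} showed that $\cD_\mu$ is isometrically a classical $\cH(b)$ when $\mu$ is a point mass on $\TT$. By \cite{CGR}, no other measure on $\TT$ has this property. El-Fallah, Kellay, Klaja, Mashreghi and Ransford \cite{EKKMR} extended both results to $\overline\DD$: an isometric identification exists exactly when $\mu$ is a point mass. Weights that are not superharmonic give no further examples \cite{MR}.

There are many more examples if the norms need only be equivalent \cite{CR,BDHM}. The couples $(\mu,b)$ that then occur are characterized, for $n=1$, in Luo's note \cite{Lu2}, by a corona condition together with a two-sided estimate for the function $V$ below. (That note credits the case of measures on $\TT$, and the method, to its reference~[2].) Aleman and Malman \cite{AM} observed that $\cD_\mu$ has rank $N$ when $\mu$ consists of $N$ atoms, and raised the general problem of lowering the rank by a change of norm.

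These results say whether an identification exists. We ask how good it can be. Let $K_n(\mu)\in[1,\infty]$ be the infimum of the constants $K$ for which there is a row $b$ with $n$ entries such that $\cH(b)=\cD_\mu$ and
\begin{equation}\label{E:Kdef}
\cD_\mu(f)\le\|f\|_{\cH(b)}^2-\|f\|_{H^2}^2\le K\,\cD_\mu(f)\qquad(f\in\cD_\mu).
\end{equation}
Write $\sigma_w(z):=(w-z)/(1-\overline wz)$ and $G(z,w):=\log|\sigma_w(z)|^{-2}$, and set
\begin{gather}
V(z):=\int\frac{d\mu(\zeta)}{|1-\overline\zeta z|^2},\qquad
\kappa(z):=\frac1{2V(z)^2}\iint\frac{|\zeta-\xi|^2\,d\mu(\zeta)\,d\mu(\xi)}{|1-\overline\zeta z|^4|1-\overline\xi z|^4},\label{E:kappa}\\
u(w):=\int_\DD G(z,w)\kappa(z)\,dA(z),\qquad \Lambda=\Lambda(\mu):=\sup_\DD e^{u},\notag\\
\Gamma=\Gamma(\mu):=\sup_{w\in\DD}\int_\DD(1-|\sigma_w|^2)\,e^u\kappa\,dA .\notag
\end{gather}
Our main result (Theorems~\ref{T:upper} and~\ref{T:lower}) is that, for every $\mu$ and every $n\ge1$,
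\begin{equation}\label{E:main}
\tfrac12\Lambda^{1/n}\le K_n(\mu)\le C\Lambda^{1/n}\bigl(1+\tfrac1n\log\Lambda\bigr)^6 .
\end{equation}
In the classical case we prove more:
\begin{equation}\label{E:main1}
K_1(\mu)\asymp1+\Gamma\qquad\text{and}\qquad
\Lambda\le K_1(\mu)\le1+C\Lambda\log\Lambda .
\end{equation}
Here and below, $c$, $C$ and all implied constants are positive and absolute. Since $\Lambda=1$ exactly when $\mu$ is a point mass, the characterization in \cite{EKKMR} is the case $K_1=1$ of \eqref{E:main1}.

We shall deduce corresponding estimates for the full norms, and find the least rank at which bounded distortion is possible. We shall also show that both bounds in terms of $\Lambda$ in \eqref{E:main1} are of optimal order, and that for harmonic weights $K_1$ takes no value in $(1,2)$. The logarithmic factor in \eqref{E:main} cannot be omitted for any $n$, but we do not know its best exponent when $n\ge2$.

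\section{Superharmonic weights}

Write $\rho(z):=1-|z|^2$, $k_\zeta(z):=1/(1-\overline\zeta z)$ and $Lf:=(f-f(0))/z$. Unmarked norms and inner products are those of $L^2(m)$, and $T_h$ is multiplication by $h$ on $H^2$.

The weight associated with $\mu$ is $\omega=\int\omega_\zeta\,d\mu(\zeta)$, where $\omega_\zeta=G(\cdot,\zeta)/\rho(\zeta)$ for $\zeta\in\DD$ and $\omega_\zeta=\rho|k_\zeta|^2$ for $\zeta\in\TT$. Since $G(\cdot,\zeta)\ge1-|\sigma_\zeta|^2$, we have $\omega\ge\rho V$. We use two standard facts \cite{Al,EKKMR}: polynomials are dense in $\cD_\mu$, and $\cD_\mu(f)=\int\|(f-f(\zeta))/(z-\zeta)\|^2d\mu(\zeta)$. Thus, for polynomials $g$,
\begin{equation}\label{E:Qmu}
Q_\mu(g):=\cD_\mu(zg)=\int\|(I-\zeta L)^{-1}g\|^2\,d\mu(\zeta)=\sum_{j\ge0}\int|L^jg|^2\,d\mu .
\end{equation}
Note that $(I-\zeta L)^{-1}=T_{k_\zeta}^*$ if $\zeta\in\DD$. From \eqref{E:Qmu} we get $\cD_\mu(f)=Q_\mu(Lf)$ and
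\begin{equation}\label{E:shift}
Q_\mu(zg)\le2Q_\mu(g),\qquad
Q_\mu(Lg)\le Q_\mu(g)\le2\mu(\overline\DD)\|g\|^2+2Q_\mu(Lg).
\end{equation}
In particular $L$ is a bounded surjection of $\cD_\mu$, whose kernel is the constants.

Put $\beta:=\partial\log V$ and $X_\zeta:=k_\zeta'/k_\zeta=\overline\zeta k_\zeta$. With respect to the probability measure $|k_\zeta(z)|^2d\mu(\zeta)/V(z)$, the function $\zeta\mapsto X_\zeta(z)$ has mean $\beta(z)$ and variance $\kappa(z)=\ddb\log V(z)$. As $1+2\re(zX_\zeta)=(1-|\zeta z|^2)|k_\zeta|^2$, it follows that
\begin{equation}\label{E:beta}
\kappa+|\beta|^2\le(1-|z|)^{-2},\qquad \rho\,(\kappa+|\beta|^2)\le1+2\re(z\beta).
\end{equation}
We have $V(r\lambda)\le4V(\lambda)$ for $\lambda\in\TT$, so the Riesz decomposition gives
\begin{equation}\label{E:u}
u=P[\log V]-\log V,\qquad
u(0)+\log V(0)=\lim_{r\to1}\int_\TT\log V(r\lambda)\,dm(\lambda),
\end{equation}
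where $P$ denotes the Poisson integral. Infinite values are allowed.

We shall transform $\mu$ in two ways. For $a\in\DD$, let $\mu^a$ be the image of $|k_a|^2\mu$ under $\sigma_a$. Then $V_{\mu^a}=|k_a|^2\,V\circ\sigma_a$, so $u_{\mu^a}=u\circ\sigma_a$ and $\kappa_{\mu^a}=|\sigma_a'|^2\kappa\circ\sigma_a$. For $0<r<1$, let $\mu_r$ be the image of $\mu$ under $\zeta\mapsto r\zeta$. Then $V_{\mu_r}(z)=V(rz)$ and $\kappa_{\mu_r}(z)=r^2\kappa(rz)$. The inequality $|\sigma_{rw}(rz)|\le|\sigma_w(z)|$ gives $u_{\mu_r}(z)\le u(rz)$ and
\begin{equation}\label{E:dilate}
\Lambda(\mu_r)\le\Lambda(\mu),\qquad\Gamma(\mu_r)\le\Gamma(\mu).
\end{equation}

For the rest of this section, suppose that $\mu$ has compact support in $\DD$. The outer function $\psi$ with $|\psi|^2=V$ on $\TT$ is then holomorphic and zero-free near $\overline\DD$, and $|\psi|^2=e^uV$. If $F$ is holomorphic and $p$ is real, then
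\begin{equation}\label{E:Lap}
\ddb(|F|^2V^{-p})=\bigl(|F'-p\beta F|^2-p\kappa|F|^2\bigr)V^{-p}.
\end{equation}
We combine this with Green's formula: if $\tau$ is smooth and equal to $\rho$ near $\TT$, and $W$ is smooth near the support of $\tau$, then
\begin{equation}\label{E:Green}
\int_\DD\tau\,\ddb W\,dA=\int_\TT W\,dm+\int_\DD W\,\ddb\tau\,dA .
\end{equation}
The form $Q_\mu$ is given by the bounded invertible operator $\mathbf Q:=\int T_{k_\zeta}T_{k_\zeta}^*d\mu$ on $H^2$. Define
\[
\|F\|_*^2:=\sup_{g\ne0}\frac{|\langle g,F\rangle|^2}{Q_\mu(g)}=\langle\mathbf Q^{-1}F,F\rangle,
\qquad
N_p(H):=\|H\|^2+\int_\DD|H|^2e^{pu}\kappa\rho\,dA .
\]

\begin{theorem}\label{T:dual}
If $\mu$ has compact support in $\DD$, then $\|\psi H\|_*^2\asymp N_1(H)$ for all $H\in H^2$.
\end{theorem}

\begin{remark}
The first half of the proof describes the Cauchy dual of $\cD_\mu$ by an area integral; compare \cite{Lu1}.
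\end{remark}

\begin{proof}
We may take $F:=\psi H$ to be holomorphic near $\overline\DD$. Put $W:=|F|^2/V$ and
\begin{gather*}
S:=\int W\,dA,\qquad Y:=\int W\kappa\rho\,dA,\qquad J:=\int W|\beta|^2\rho\,dA,\\
I_1:=\int|F'|^2\frac\rho V\,dA,\qquad I_2:=\int|F'-\beta F|^2\frac\rho V\,dA .
\end{gather*}

We first show that $\|F\|_*^2\asymp S+I_1$. Checking on monomials gives
\[
\langle g,F\rangle=\int(zg)'\,\overline{(zF'+2F)}\,\rho\,dA .
\]
Since $\omega\ge\rho V$, the Cauchy--Schwarz inequality yields $\|F\|_*^2\le5(S+I_1)$. For the reverse inequality, set $h_\zeta:=T_{k_\zeta}^*\mathbf Q^{-1}F$. Then $F=\int k_\zeta h_\zeta\,d\mu$ and $\int\|h_\zeta\|^2d\mu=\|F\|_*^2$, and so
\[
\frac{|F|^2}V\le\int|h_\zeta|^2d\mu,\qquad
\frac{|F'|^2}V\le2\int\bigl(|h_\zeta'|^2+|X_\zeta h_\zeta|^2\bigr)d\mu .
\]
The measures $|X_\zeta|^2\rho\,dA$ are Carleson measures uniformly in $\zeta$, because their densities are at most $4/|z-\zeta/|\zeta||$. Also $\int|h|^2dA$ and $\int|h'|^2\rho\,dA$ are at most $\|h\|^2$. Hence $S+I_1\le C\|F\|_*^2$.

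Next, \eqref{E:Lap} and \eqref{E:Green} with $\tau=\rho$ give
\begin{equation}\label{E:id}
S+I_2=\|H\|^2+Y=N_1(H).
\end{equation}
As $z=-\bar\partial\rho$, integration by parts gives $\re\int Wz\beta\,dA=Y+R$, where
\[
R:=\re\int\beta F\,\overline{(F'-\beta F)}\,\frac\rho V\,dA .
\]
The second inequality in \eqref{E:beta} therefore implies that
\begin{equation}\label{E:J}
J\le S+Y+2R .
\end{equation}
On the one hand, $2R\le J/2+2I_2$, so $J\le6N_1(H)$ and $S+I_1\le S+2I_2+2J\le14N_1(H)$. On the other hand, $2R=I_1-I_2-J$, so \eqref{E:id} and \eqref{E:J} give $2J\le2S+I_1$. Hence $N_1(H)\le S+2I_1+2J\le3(S+I_1)$.
\end{proof}

Finally, we record Carleson's embedding theorem in the form proved in \cite{PTW}: if $\nu$ is a positive measure on $\DD$ and $H\in H^2$, then
\begin{equation}\label{E:Carleson}
\int|H|^2d\nu\le2e\,\|H\|^2\sup_{w\in\operatorname{supp}\nu}\int\rho(w)|k_w|^2\,d\nu .
\end{equation}

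\section{De Branges--Rovnyak spaces}

We say that a positive Hermitian form $Q$ on the polynomials has \emph{defect at most $n$} if $Q(g)-Q(Lg)$ is a positive semidefinite form of rank at most $n$. The next lemma is essentially contained in \cite[Proposition~2.1]{AM}.

\begin{lemma}\label{L:forms}
If $\cH(b)=\cD_\mu$ and $b$ has $n$ entries, then $\|\cdot\|_{\cH(b)}^2$ has defect at most $n+1$. Moreover, \eqref{E:Kdef} holds for some such $b$ if and only if there is a form $Q$ of defect at most $n$ with
\begin{equation}\label{E:forms}
Q_\mu\le Q\le KQ_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Give $\cD_\mu$ any equivalent Hilbert norm, with kernel $k(z,w)$. The operator $L$ is onto and has a one-dimensional kernel. So $I-L^*L$ is positive of rank at most $n+1$ if and only if $I-LL^*$ is positive of rank at most $n$. Since $\overline wL^*k(\cdot,w)=k(\cdot,w)-k(\cdot,0)$, we have
\begin{multline*}
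z\overline w\,\langle(I-LL^*)k(\cdot,w),k(\cdot,z)\rangle\\
=k(z,0)+k(0,w)-k(0,0)-(1-z\overline w)k(z,w),
\end{multline*}
with the inner product taken in the chosen norm. For the kernel of $\cH(b)$, the right side is $(b(z)-b(0))(b(w)-b(0))^*$. This proves the first assertion, the norms being equivalent by the closed graph theorem. Conversely, if $k(\cdot,0)=1$ and $I-LL^*$ is positive of rank at most $n$, then the identity shows that $1-(1-z\overline w)k(z,w)=b(z)b(w)^*$ for a row $b$ with $n$ entries.

The norms satisfying \eqref{E:Kdef} are exactly those of the form $\|f\|^2+Q(Lf)$, with $Q$ as in \eqref{E:forms} and extended by continuity. They all have $k(\cdot,0)=1$. For such a norm, $I-L^*L$ represents the form $|f(0)|^2+Q(Lf)-Q(L^2f)$. This is positive of rank at most $n+1$ exactly when $Q$ has defect at most $n$.
\end{proof}

Thus $K_n(\mu)$, like $\Lambda$ and $\Gamma$, is unchanged when $\mu$ is multiplied by a positive constant. Pointwise limits of forms of defect at most $n$ have defect at most $n$. A diagonal argument therefore shows that a finite infimum $K_n(\mu)$ is attained, and that
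\begin{equation}\label{E:liminf}
K_n(\mu)\le\liminf_{r\to1}K_n(\mu_r).
\end{equation}

Let $Q$ be as in the lemma, and write $Q(g)-Q(Lg)=\sum_{i=1}^n|\langle g,\phi_i\rangle|^2$ with formal power series $\phi_i$. These converge in $\DD$, because $Q(z^j)\le K(j+1)\mu(\overline\DD)$. The matrix of $Q$ is the matrix of Taylor coefficients of $\phi(z)\phi(w)^*/(1-z\overline w)$. So \eqref{E:forms} is equivalent to the inequalities between positive kernels
\begin{equation}\label{E:adm}
\frac{V(z,w)}{1-z\overline w}\preceq\frac{\phi(z)\phi(w)^*}{1-z\overline w}\preceq K\frac{V(z,w)}{1-z\overline w},
\qquad V(z,w):=\int k_\zeta(z)\overline{k_\zeta(w)}\,d\mu .
\end{equation}
We then call $\phi:\DD\to\CC^n$ \emph{$K$-admissible} for $\mu$. In this case $|\phi|^2\le KV$. Substituting $\sigma_a$ in \eqref{E:adm} shows that $k_a\cdot(\phi\circ\sigma_a)$ is $K$-admissible for $\mu^a$. Dilating \eqref{E:adm} and multiplying by the positive kernel $(1-r^2z\overline w)/(1-z\overline w)$ shows that $\phi(rz)$ is $K$-admissible for $\mu_r$.

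\section{Construction of equivalent norms}

This section is devoted to the upper bounds.

\begin{theorem}\label{T:upper}
For every $\mu$ and every $n\ge1$,
\[
K_n(\mu)\le C\Lambda^{1/n}\bigl(1+\tfrac1n\log\Lambda\bigr)^6 .
\]
Furthermore, $K_1(\mu)\le C(1+\Gamma)$ and $K_1(\mu)\le1+C\Lambda\log\Lambda$.
\end{theorem}

By \eqref{E:dilate} and \eqref{E:liminf}, we may assume throughout the section that $\mu$ has compact support in $\DD$. The plan is to replace the integral in $N_1$ by a sum over a finite set, and to split that set into $n-1$ interpolating sequences. Each of them will contribute one to the defect.

The set is a weighted Fekete set. The use of Green's formula to prove sampling inequalities follows Berndtsson and Ortega Cerd\`a \cite{BO}. Here there is no lower bound on $\kappa$, and we need constants that are polynomial in the excess density $\eta$.

\begin{lemma}\label{L:sampling}
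Let $0\le t\le1$, $0<\eta\le1$ and $s:=t+\eta$. There is a finite set $Z=\{z_j\}\subset\DD$ such that, with $\rho_j:=\rho(z_j)$ and $u_j:=u(z_j)$, the following hold for all $H\in H^2$:
\begin{itemize}
\item[\rm(i)] $\sum_{k\ne j}G(z_j,z_k)\le su_j$ for each $j$;
\item[\rm(ii)] $\sum_j\rho_je^{pu_j}|H(z_j)|^2\le CN_p(H)$ for $0\le p\le1$;
\item[\rm(iii)] $\eta^4N_t(H)\le C\bigl(\|H\|^2+\sum_j\rho_je^{tu_j}|H(z_j)|^2\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Among all finite subsets of $\DD$, including the empty set, choose $Z$ to minimize
\[
\sum_{j<k}G(z_j,z_k)-\sum_j\bigl(su(z_j)-1\bigr).
\]
A minimizer exists. Indeed, points outside the compact set $\{su\ge1\}$ may be discarded. On that set $G$ has a positive lower bound, so only boundedly many points need be considered, and the expression is lower semicontinuous.

Let $B:=\prod_j\sigma_{z_j}$. Neither adding nor removing a point lowers the expression, so
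\begin{equation}\label{E:Fekete}
|B|^2e^{su}\le e\quad\text{on }\DD,\qquad \rho_j^2|B'(z_j)|^2e^{su_j}\ge e .
\end{equation}
The second inequality implies (i).

The function $f_0:=B\psi^s$ satisfies $|f_0|^2\le eV^s$ and $\rho_j|f_0'(z_j)|\ge V(z_j)^{s/2}$. By \eqref{E:beta}, $V\asymp V(z_j)$ for $|z-z_j|\le\rho_j/4$. Cauchy's estimates thus give an absolute constant $r_0>0$ such that
\begin{equation}\label{E:f0}
|f_0(z)|\asymp V(z_j)^{s/2}|z-z_j|/\rho_j\qquad(|z-z_j|\le4r_0\rho_j).
\end{equation}
In particular, the disks $D_j:=\{|z-z_j|<2r_0\rho_j\}$ are disjoint. From now on we take $H$ to be a polynomial, which suffices.

We prove (ii) in the stronger form
\begin{equation}\label{E:Bessel}
\sum_j\rho_j\sup_{|z-z_j|\le r_0\rho_j}|H|^2e^{pu}\le CN_p(H).
\end{equation}
Let $F:=f_0H\psi^p$ and $q:=s+p\le3$. The function $|F|^2V^{-q}$ is at most $e|H|^2e^{pu}$, and it equals $|H|^2$ on $\TT$. By \eqref{E:Lap} and \eqref{E:Green},
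\[
\int_\DD|F'-q\beta F|^2V^{-q}\rho\,dA\le3eN_p(H).
\]
As $F(z_j)=0$, we have $\int_{D_j}|F|^2dA\le(2r_0\rho_j)^2\int_{D_j}|F'|^2dA$. Also $|\beta|\le C/\rho_j$ on $D_j$. So, if $r_0$ was chosen small enough,
\[
\int_{D_j}|F'-q\beta F|^2dA\ge\frac14\int_{D_j}|F'|^2dA
\ge c\rho_j^2\sup_{|z-z_j|\le r_0\rho_j}\Bigl|\frac{F(z)}{z-z_j}\Bigr|^2 .
\]
Multiplying by $V(z_j)^{-q}\rho_j$, using \eqref{E:f0} and summing, we obtain \eqref{E:Bessel}.

For (iii), set $f:=H\psi^t/f_0$ and $W:=|f|^2V^\eta$. Then $W=|H|^2$ on $\TT$, and $W\ge|H|^2e^{tu}/e$ by \eqref{E:Fekete}. Off $Z$, \eqref{E:Lap} gives $\ddb W\ge\eta\kappa W$. Let $0<\epsilon<r_0/4$ and $U_j:=\{|z-z_j|<2\epsilon\rho_j\}$. Choose a smooth $\tau$ with $0\le\tau\le\rho$ such that $\tau-\rho$ has compact support in $\bigcup U_j$, such that $\tau=0$ for $|z-z_j|\le\epsilon\rho_j$, and such that $|\ddb\tau|\le C/(\epsilon^2\rho_j)$ on $U_j$. Since $\ddb\tau=-1$ outside $\bigcup U_j$, \eqref{E:Green} gives
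\begin{equation}\label{E:cut}
\eta\int_\DD\tau\kappa W\,dA\le\|H\|^2+\sum_j\int_{U_j}W\,\ddb\tau\,dA .
\end{equation}

Put $v_j^2:=|H(z_j)|^2e^{tu_j}$, and let $M_j^2$ be the supremum in \eqref{E:Bessel} with $p=t$. By \eqref{E:f0}, on $|z-z_j|\le r_0\rho_j$ we can write $V(z_j)^{\eta/2}f=\rho_jy/(z-z_j)$, where $y$ is holomorphic, $|y|\le CM_j$ and $|y(z_j)|\le Cv_j$. Let $\gamma_j:=\rho_jy'(z_j)$, so that $|\gamma_j|\le CM_j$. On the annulus $\epsilon\rho_j\le|z-z_j|\le2\epsilon\rho_j$ we have
\[
V(z_j)^{\eta/2}f=\gamma_j+O(v_j/\epsilon+\epsilon M_j),\qquad V^\eta=V(z_j)^\eta(1+O(\epsilon)).
\]
Hence $W=|\gamma_j|^2+O(\epsilon^{-3}v_j^2+\epsilon M_j^2)$ there. As $\int_{U_j}\ddb\tau\,dA=\int_{U_j}\ddb\rho\,dA<0$, the constant term can be dropped, and
\[
\int_{U_j}W\,\ddb\tau\,dA\le C\rho_j(\epsilon^{-3}v_j^2+\epsilon M_j^2).
\]
Moreover $\int_{U_j}|H|^2e^{tu}\kappa\rho\,dA\le C\epsilon^2\rho_jM_j^2$, by \eqref{E:beta}. Combining these estimates with \eqref{E:cut} and \eqref{E:Bessel}, we find that
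\[
\eta N_t(H)\le C\|H\|^2+C\epsilon^{-3}\sum_j\rho_jv_j^2+C\epsilon N_t(H).
\]
Taking $\epsilon$ to be a small absolute multiple of $\eta$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
First let $n=1$. The form $Q_\psi(g):=\|T_\psi^*g\|^2$ has defect one, and its dual norm is $\|F/\psi\|$. The $L^2(\mu)$-valued function $E(z):=(k_\zeta(z)/\psi(z))_\zeta$ has norm $e^{-u(z)/2}$, which equals $1$ on $\TT$. With $y:=T_\psi^*g$, and $P_-$ the projection onto $(H^2)^\perp$, we therefore have
\begin{equation}\label{E:Hankel}
Q_\mu(g)=\|y\|^2-\|P_-(\overline Ey)\|^2\le Q_\psi(g).
\end{equation}
Theorem~\ref{T:dual} and \eqref{E:Carleson} give $\|\psi H\|_*^2\le C(1+\Gamma)\|H\|^2$, that is, $Q_\psi\le C(1+\Gamma)Q_\mu$. Hence $K_1\le C(1+\Gamma)$. Since $1-|\sigma_w|^2\le G(\cdot,w)$, we have $\Gamma\le\Lambda\log\Lambda$. This gives $K_1\le1+C\Lambda\log\Lambda$ when $\log\Lambda\ge1/(8e)$.

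For smaller $\Lambda$ we use Treil's theorem \cite{Tr}: the norm of a Hankel operator from scalar $H^2$ into a vector-valued $(H^2)^\perp$ is at most $2\sqrt e$ times its supremum on the normalized Cauchy kernels. On the normalized kernel at $w$, the Hankel term in \eqref{E:Hankel} equals $1-e^{-u(w)}\le\log\Lambda$. Thus $K_1\le(1-4e\log\Lambda)^{-1}\le1+8e\log\Lambda$. This settles the case $n=1$.

Now let $n\ge2$. Put $\ell:=\frac1n\log\Lambda$, and apply Lemma~\ref{L:sampling} with $t:=1-1/n$ and $\eta:=1/(1+\ell)$. We split $Z$ by the argument of Mills' lemma \cite[Chapter~X]{Ga}. Choose a partition $Z_1,\dots,Z_{n-1}$ minimizing the sum of $G(z_j,z_k)$ over pairs in the same class. Moving a point to another class cannot lower this sum. So, by (i), each $z_j\in Z_i$ satisfies
\begin{equation}\label{E:gj}
g_j:=\sum_{z_k\in Z_i\setminus\{z_j\}}G(z_j,z_k)\le\frac{su_j}{n-1}\le\frac{u_j}n+2\le\ell+2 .
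\end{equation}
It follows that $\sum_{z_k\in Z_i}\rho_j\rho_k|1-\overline{z_j}z_k|^{-2}\le1+g_j\le\ell+3$. By \eqref{E:Carleson}, the measure $\sum_{Z_i}\rho_j\delta_{z_j}$ has embedding constant at most $C(1+\ell)$.

For any function $R=\sum_{Z_i}x_j\rho_j^{1/2}/(z-z_j)$ we now have
\begin{equation}\label{E:Riesz}
\frac c{1+\ell}\sum_{Z_i}e^{-g_j}|x_j|^2\le\|R\|^2\le C(1+\ell)\sum_{Z_i}|x_j|^2 .
\end{equation}
The right-hand inequality is dual to the embedding. The left-hand one is the embedding applied to $B_iR\in H^2$, where $B_i$ is the Blaschke product of $Z_i$, since $\rho_j|(B_iR)(z_j)|^2=e^{-g_j}|x_j|^2$.

Define
\[
R_iH:=\sum_{Z_i}\frac{\rho_je^{u_j/2}H(z_j)}{z-z_j},\qquad
\cN(H):=\|H\|^2+\sum_{i=1}^{n-1}\|R_iH\|^2 .
\]
By \eqref{E:Riesz} and (ii), $\cN(H)\le C(1+\ell)N_1(H)$. By \eqref{E:gj}, $e^{u_j-g_j}\ge e^{tu_j-2}$. So \eqref{E:Riesz}, (iii) and the inequality $N_1\le e^\ell N_t$ give
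\[
\cN(H)\ge c(1+\ell)^{-5}N_t(H)\ge c(1+\ell)^{-5}e^{-\ell}N_1(H).
\]
By Theorem~\ref{T:dual}, the ratio $\cN(F/\psi)/\|F\|_*^2$ therefore varies by a factor of at most $C(1+\ell)^6e^\ell$. The same is true of $Q/Q_\mu$, where
\[
Q(g):=\sup_{F\ne0}|\langle g,F\rangle|^2/\cN(F/\psi).
\]

It remains to show that $Q$ has defect at most $n$. We have $zR_iH=R_i(zH)+\lambda_i(H)$, where $\lambda_i(H):=\sum_{Z_i}\rho_je^{u_j/2}H(z_j)$ is a constant, and $R_i(zH)\perp1$. Hence
\[
\cN(H)-\cN(zH)=\sum_{i=1}^{n-1}|\lambda_i(H)|^2 .
\]
Let $T$ be multiplication by $z$ on $H^2$ with the norm $\cN(F/\psi)^{1/2}$. Then $T$ is a contraction and $I-T^*T$ has rank at most $n-1$. As $\dim\ker T^*=1$, the positive operator $I-TT^*$ has rank at most $n$. Under the Riesz identification of the dual space, $L$ corresponds to $T^*$, so $Q(g)-Q(Lg)$ is the form of $I-TT^*$. Lemma~\ref{L:forms}, applied to a multiple of $Q$, completes the proof.
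\end{proof}

\section{A converse result}

We now show that no choice of $b$ does substantially better. The measure $\mu$ is again arbitrary.

\begin{theorem}\label{T:lower}
For every $\mu$ and every $n\ge1$,
\[
\Lambda\le2^{n-1}K_n(\mu)^n\qquad\text{and}\qquad K_n(\mu)\ge c\,(1+\Gamma)^{1/n}.
\]
\end{theorem}

Let $e_d(Q)$ denote the minimum of a form $Q$ over the monic polynomials of degree $d$.

\begin{lemma}\label{L:det}
If $\phi:\DD\to\CC^n$ is $K$-admissible for $\mu$, then
\[
V(0)e^{u(0)}\le\sup_de_d(Q_\mu)\le(2K)^{n-1}|\phi(0)|^2 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the form corresponding to $\phi$, and let $q(g):=Q(g)-Q(Lg)$. Let $\Delta_d$ be the Gram determinant of $1,\dots,z^d$ for $Q$, so that $e_d(Q)=\Delta_d/\Delta_{d-1}$. Orthogonalizing against $1$ shows that $\Delta_d=Q(1)\widetilde\Delta_{d-1}$, where $\widetilde\Delta_{d-1}$ is the Gram determinant of $1,\dots,z^{d-1}$ for
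\[
\widetilde Q(g):=\min_{x\in\CC}Q(x+zg)=Q(g)+\min_{x\in\CC}q(x+zg).
\]
Since $q(1)=Q(1)=|\phi(0)|^2>0$, the last term is a positive form of rank at most $n-1$. By \eqref{E:shift},
\[
\widetilde Q(g)\le KQ_\mu(zg)\le2KQ_\mu(g)\le2KQ(g).
\]
Thus at most $n-1$ eigenvalues of $\widetilde Q$ relative to $Q$ differ from $1$, and none exceeds $2K$. Consequently $\widetilde\Delta_{d-1}\le(2K)^{n-1}\Delta_{d-1}$, and
\[
e_d(Q_\mu)\le e_d(Q)\le(2K)^{n-1}|\phi(0)|^2 .
\]

Now let $M:=\sup_de_d(Q_\mu)$. Take an extremal monic polynomial $g$ of degree $d$, and put $p_d(z):=z^d\overline{g(1/\overline z)}$. Then $p_d(0)=1$ and, by \eqref{E:Qmu},
\[
\sum_{j=0}^d\int|\widehat{p_dk_\zeta}(j)|^2\,d\mu(\zeta)=Q_\mu(g)\le M .
\]
Since $p_d=(1-\overline\zeta z)p_dk_\zeta$, this gives $\|p_d\|^2\le4M/V(0)$. A weak limit point $p$ satisfies $p(0)=1$ and $\int\|pk_\zeta\|^2d\mu\le M$. Hence $\int_\TT|p(r\lambda)|^2V(r\lambda)\,dm\le M$ for $r<1$. Jensen's inequality and the subharmonicity of $\log|p|$ give $\int_\TT\log V(r\lambda)\,dm\le\log M$, and we conclude by \eqref{E:u}.
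\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $\phi$ be $K$-admissible for $\mu$. Applying the lemma to every $\mu^a$, we obtain
\begin{equation}\label{E:pointwise}
e^u\le(2K)^{n-1}|\phi|^2/V\le2^{n-1}K^n\quad\text{on }\DD .
\end{equation}
This is the first assertion.

For the second, recall that $\phi(rz)$ is $K$-admissible for $\mu_r$. Each of its entries $F$ satisfies $|\langle g,F\rangle|^2\le KQ_{\mu_r}(g)$, so $\|F\|_*^2\le K$ in the norm associated with $\mu_r$. Apply Theorem~\ref{T:dual}, sum over the entries, and let $r\to1$. Fatou's lemma gives $\int|\phi|^2V^{-1}\kappa\rho\,dA\le CnK$. With \eqref{E:pointwise}, this yields $\int e^u\kappa\rho\,dA\le Cn2^{n-1}K^n$. Replacing $\mu$ by $\mu^a$ and taking the supremum over $a$, we get $\Gamma\le Cn2^{n-1}K^n$.
\end{proof}

This completes the proof of \eqref{E:main} and \eqref{E:main1}.

We can also compare the full norms. Let $\widetilde K_n(\mu)$ be the infimum of $\|\iota\|^2\|\iota^{-1}\|^2$ over all rows $b$ with $n$ entries such that $\cH(b)=\cD_\mu$, where $\iota$ is the identity map between the two spaces. This quantity depends on the size of $\mu$, so we normalize.

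\begin{corollary}\label{C:norms}
If $\mu$ is a probability measure, then
\[
\tfrac1{14}\Lambda^{1/(n+1)}\le\widetilde K_n(\mu)\le C\Lambda^{1/n}\bigl(1+\tfrac1n\log\Lambda\bigr)^6\qquad(n\ge1).
\]
Consequently:
\begin{itemize}
\item[\rm(i)] if $\Lambda=\infty$, then $\cD_\mu$ is not equal to any de Branges--Rovnyak space of finite rank, and otherwise it is equal to a classical one;
\item[\rm(ii)] there is an absolute constant $C_0$ such that, whenever $\Lambda<\infty$, the least $n\ge1$ with $\widetilde K_n(\mu)\le C_0$ is comparable to $1+\log\Lambda$.
\end{itemize}
\end{corollary}

\begin{remark}
For scalar $b$, the criterion in (i) can also be deduced from \cite{Lu2}.
\end{remark}

\begin{proof}
Clearly $\widetilde K_n\le K_n$. By \eqref{E:shift}, $\|f\|_{\cD_\mu}^2\le Q_{\mu+\delta_0}(f)\le3\|f\|_{\cD_\mu}^2$, so Lemma~\ref{L:forms} gives $K_{n+1}(\mu+\delta_0)\le3\widetilde K_n(\mu)$. As $V\le V+1\le5V$, \eqref{E:u} gives $\Lambda(\mu)\le5\Lambda(\mu+\delta_0)$. The lower bound now follows from Theorem~\ref{T:lower}. Part (i) is immediate. For (ii), take $n=\lfloor1+\log\Lambda\rfloor$ in the upper bound, and use the lower bound for the reverse estimate.
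\end{proof}

\section{Special weights}

We finish by looking at three classes of measures, which also test the sharpness of our estimates. We start with those of finite support.

\begin{theorem}\label{T:atoms}
If $\mu$ consists of $N$ atoms in $\overline\DD$, then $\Lambda\le K_1(\mu)\le N$. Both inequalities are equalities for equal masses at the $N$th roots of unity.
\end{theorem}

\begin{remark}
Such a space has rank $N$. By Theorem~\ref{T:upper}, it is nevertheless within an absolute constant of a space of rank at most $1+\log N$, whatever the positions and masses of the atoms.
\end{remark}

\begin{proof}
By \eqref{E:liminf}, we may assume that $\mu=\sum m_j\delta_{\zeta_j}$ with $\zeta_j\in\DD$. On $\TT$ we have $\overline\psi=V/\psi$, so for $F\in H^2$
\[
\langle F,\psi\rangle=\sum_jm_j\langle Fk_{\zeta_j}/\psi,k_{\zeta_j}\rangle=\sum_j\overline{c_j}F(\zeta_j),
\qquad \overline{c_j}:=m_jk_{\zeta_j}(\zeta_j)/\psi(\zeta_j).
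\]
Thus $\psi=\sum c_jk_{\zeta_j}$. Since $|\psi|^2\ge V\ge m_j|k_{\zeta_j}|^2$, we have $|c_j|^2\le m_j$. The Cauchy--Schwarz inequality gives $Q_\psi\le NQ_\mu$, and so $K_1\le N$ by \eqref{E:Hankel}. For the roots of unity, $V$ is a multiple of $(1+|z|^2+\dots+|z|^{2N-2})/|1-z^N|^2$, so $e^{u(0)}=N$.
\end{proof}

For harmonic weights, the isometric characterization in \cite{CGR} persists until the constant reaches $2$.

\begin{theorem}\label{T:gap}
Let $\mu$ be a measure on $\TT$ that is not a point mass. Then $K_1(\mu)\ge2$, with equality if and only if $\mu$ consists of two atoms.
\end{theorem}

\begin{proof}
Let $\nu_a$ be $\mu^a$ normalized to have mass one, so that $P[\nu_a]=\omega\circ\sigma_a/\omega(a)$. Put $x_a:=|\int\zeta\,d\nu_a|$, and let $y_a$ be the minimum of $\int|p|^2d\nu_a$ over monic quadratics $p$. By Lemma~\ref{L:det} and \eqref{E:Qmu},
\begin{equation}\label{E:gap}
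K_1(\mu)\ge e_2(Q_{\nu_a})\ge2-x_a^2+y_a .
\end{equation}
Write $\omega=\re h$ with $h$ holomorphic. Then $x_a=\rho(a)|h'(a)|/(2\re h(a))$ is the hyperbolic derivative of $h$ as a map into the right half-plane. If it had a positive lower bound, the pull-back of the hyperbolic metric would be complete. Then $h$ would be a covering map, hence a conformal bijection, and $\mu$ would be a point mass. So $x_{a_k}\to0$ for some sequence $(a_k)$, and $K_1\ge2$.

Suppose that $K_1=2$. Then $y_a\le x_a^2$ for all $a$. Along a subsequence, $\nu_{a_k}$ converges weak* to a measure $\nu$ of mean zero, and the minimizing quadratics, whose coefficients are bounded, converge to one vanishing on the support of $\nu$. Thus $\nu=(\delta_\lambda+\delta_{-\lambda})/2$, and $\partial P[\nu]$ has a simple zero at $0$. By Hurwitz's theorem, $\partial P[\nu_{a_k}]$ has a zero for large $k$, so $h'(a)=0$ for some $a$. For this $a$ we get $y_a=0$, and $\mu$ has two atoms. The converse follows from Theorem~\ref{T:atoms}.
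\end{proof}

Lastly, Cantor measures show that the logarithm in our upper bounds is needed. Identify $\TT$ with $[0,1]$, the endpoints being joined. Let $E_0:=[0,1]$, and obtain $E_{k+1}$ by removing from each arc of $E_k$ the open middle arc of relative length $\epsilon$. So $E_k$ consists of $2^k$ arcs of length $\ell_k:=((1-\epsilon)/2)^k$. Let $\mu$ be the measure on $E:=\bigcap E_k$ that gives each of these arcs mass $2^{-k}$.

\begin{theorem}\label{T:Cantor}
For all sufficiently small $\epsilon$, this measure satisfies $\log\Lambda\asymp1/\epsilon$ and $\Gamma\asymp\Lambda\log\Lambda$. Hence $K_1(\mu)\asymp\Lambda\log\Lambda$, and $K_n(\mu)\ge c(\Lambda\log\Lambda)^{1/n}$ for all $n$.
\end{theorem}

\begin{proof}
Let $\alpha:=2-\dim E\in(1,2)$. A disk of radius $r\le1$ centered on $E$ has measure $\asymp r^{2-\alpha}$. So \eqref{E:kappa} gives $V\asymp\dist(\cdot,E)^{-\alpha}$ and $\kappa\ge c\dist(\cdot,E)^{-2}$, with constants independent of $\epsilon$.

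For $x\in\TT$, let $f(x)$ be the logarithm of the reciprocal of the normalized arc distance from $x$ to $E$. Then $f\in L^1$; put $M:=\int f\,dm$. By self-similarity, the mean of $f$ on each arc of $E_k$ is $M_k:=M+\log(1/\ell_k)$. Hence $M=(1-\epsilon)M_1+\epsilon(1+\log(2/\epsilon))$, which gives $M\asymp1/\epsilon$.

Let $f_k:=M_k$ on $E_k$ and $f_k:=f$ elsewhere, so that $f_k\to f$ in $L^1$. The difference $f_{j+1}-f_j$ vanishes off $E_j$, and on each arc of $E_j$ it has mean zero and $L^1$-norm $O(\ell_j)$. Given $z\in\DD$, choose $k$ with $\dist(z,E_k)\asymp\ell_k$. On an arc of $E_j$ with $j\ge k$, the Poisson kernel $P_z$ has relative oscillation $O(\ell_j/\ell_k)$. Summing over $j$, we get $P[f](z)=P[f_k](z)+O(1)$. By \eqref{E:u},
\begin{equation}\label{E:Cantor}
u(z)=\alpha M-\alpha\int_{\TT\setminus E_k}(M_k-f)P_z\,dm+O(1).
\end{equation}
The integrand is negative only within distance $e^{-M}\ell_k$ of an endpoint of an arc of $E_k$, and there $P_z$ is comparable to its values on that arc. The negative part therefore contributes $O(1)$, and $u\le\alpha M+C$ on $\DD$.

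Now let $1\le k\le1/\epsilon$, so that $m(E_k)\ge1/4$ and $M_k-f\le C/\epsilon$. Put $O_j:=E_j\setminus E_{j+1}$. Call $x\in E_k$ \emph{good} if
\[
\dist(x,O_j)\ge c\,\ell_j(\ell_k/\ell_j)^{1/4}\qquad(0\le j<k).
\]
If $c$ is small, the good points have measure at least $1/8$. Let $z$ lie on the radius through a good point $x$, with $\ell_k\le1-|z|\le\ell_{k-1}$. The components of $O_j$ have length $\epsilon\ell_j$, their centers are at least $\ell_j$ apart, and one of them is within $\ell_j$ of $x$. Hence
\[
\int_{\TT\setminus E_k}P_z\,dm\le C\sum_{j<k}\frac{\epsilon\,\ell_j\ell_k}{\dist(x,O_j)^2}
\le C\epsilon\sum_{j<k}(\ell_k/\ell_j)^{1/2}\le C\epsilon .
\]
By \eqref{E:Cantor}, $u(z)\ge\alpha M-C$. Thus $\Lambda\asymp e^{\alpha M}$. For each $k$, these points $z$ occupy area at least $c\ell_k$, and $\kappa\rho\ge c/\ell_k$ there. Summing over $k$ gives $\Gamma\ge\int e^u\kappa\rho\,dA\ge c\Lambda/\epsilon$. The reverse inequality $\Gamma\le\Lambda\log\Lambda$ always holds, and the last assertions follow from Theorems~\ref{T:upper} and~\ref{T:lower}.
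\end{proof}

Thus the rank-one estimates are of optimal order, and for each fixed $n$ the ratio $K_n/\Lambda^{1/n}$ is unbounded. One point remains open.

\begin{question}
For fixed $n\ge2$, what is the infimum of the exponents $\gamma$ for which $K_n(\mu)/(\Lambda^{1/n}(1+\log\Lambda)^\gamma)$ is bounded over all $\mu$ with $\Lambda<\infty$?
\end{question}

\noindent Theorems~\ref{T:upper} and~\ref{T:Cantor} show that it lies between $1/n$ and $6$.

\begin{thebibliography}{99}

\bibitem{Al} A. Aleman, \emph{The multiplication operator on Hilbert spaces of analytic functions}, Habilitationsschrift, Hagen, 1993.

\bibitem{AM} A. Aleman and B. Malman, Hilbert spaces of analytic functions with a contractive backward shift, \emph{J. Funct. Anal.} 277 (2019), 157--199.

\bibitem{BDHM} C. Bellavita, E. Dellepiane, A. Hartmann and J. Mashreghi, Infinitely supported harmonically weighted Dirichlet spaces which are de Branges Rovnyak spaces, arXiv:2509.04907.

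\bibitem{BO} B. Berndtsson and J. Ortega Cerd\`a, On interpolation and sampling in Hilbert spaces of analytic functions, \emph{J. Reine Angew. Math.} 464 (1995), 109--128.

\bibitem{CGR} N. Chevrot, D. Guillot and T. Ransford, De Branges--Rovnyak spaces and Dirichlet spaces, \emph{J. Funct. Anal.} 259 (2010), 2366--2383.

\bibitem{CR} C. Costara and T. Ransford, Which de Branges--Rovnyak spaces are Dirichlet spaces (and vice versa)?, \emph{J. Funct. Anal.} 265 (2013), 3204--3218.

\bibitem{EKKMR} O. El-Fallah, K. Kellay, H. Klaja, J. Mashreghi and T. Ransford, Dirichlet spaces with superharmonic weights and de Branges--Rovnyak spaces, arXiv:1510.08130.

\bibitem{Ga} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{Lu1} S. Luo, Corona theorem for the Dirichlet-type space, arXiv:2309.12850.

\bibitem{Lu2} S. Luo, A note on the equality between de Branges--Rovnyak and Dirichlet spaces, arXiv:2611.40784.

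\bibitem{MR} J. Mashreghi and T. Ransford, Weakly multiplicative distributions and weighted Dirichlet spaces, arXiv:2108.01185.

\bibitem{PTW} S. Petermichl, S. Treil and B. D. Wick, Carleson potentials and the reproducing kernel thesis for embedding theorems, \emph{Illinois J. Math.} 51 (2007), 1249--1263.

\bibitem{Ri} S. Richter, A representation theorem for cyclic analytic two-isometries, \emph{Trans. Amer. Math. Soc.} 328 (1991), 325--349.

\bibitem{Sa} D. Sarason, Local Dirichlet spaces as de Branges--Rovnyak spaces, \emph{Proc. Amer. Math. Soc.} 125 (1997), 2133--2139.

\bibitem{Tr} S. Treil, A remark on the reproducing kernel thesis for Hankel operators, arXiv:1201.0063.

\end{thebibliography}

\end{document}
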